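\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,paralist,tikz}
\usepackage[margin=2.8cm]{geometry}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\link}{\operatorname{link}}

\title{A short proof that 2-LC manifolds are exponentially many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangulated $d$-manifold is ``$2$-LC'' if it can be assembled from a tree of simplices by repeatedly gluing two boundary facets that have a common $(d-3)$-face. We give a short, self-contained proof of the theorem of Benedetti--Pavelka that for $d\ge 3$, fewer than $2^{\frac{d^3}{2}N}$ such manifolds have $N$ facets. The proof works for every $N$, with or without boundary, and it also yields the bound $(12d^2)^{dN}$.
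\end{abstract}

\section{Introduction}

The dynamical triangulations model of quantum gravity is defined by a sum over triangulated manifolds, which can converge only if the number of terms with $N$ facets grows at most exponentially \cite{ADJ}. Whether triangulated $3$-spheres pass this test is still unknown; see \cite{DP} for a recent account.

The test is passed by some classes defined through gluing rules. Durhuus and Jonsson \cite{DJ} started from a tree of simplices and allowed two boundary facets to be glued when they share a $(d-2)$-face. They bounded the number of the resulting ``locally constructible'' (LC) manifolds for $d=3$, and Benedetti and Ziegler \cite{BZ} obtained the bound $2^{d^2N}$ for all $d$. Asking only for a shared $(d-3)$-face leads to the \emph{$2$-LC manifolds}. Their enumeration is due to Mogami \cite{Mogami} for $d=3$ (see also \cite{B}), and to Benedetti and Pavelka \cite{BP} in general. Here we reprove the bound of \cite{BP}, and improve its dependence on $d$.

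\begin{mainthm}[Theorem \ref{thm:main}]
Let $d\ge 3$ and $N\ge 1$. Up to combinatorial isomorphism, there are fewer than $2^{\frac{d^3}{2}N}$, and also fewer than $(12d^2)^{dN}$, $2$-LC $d$-manifolds with $N$ facets.
\end{mainthm}

The second bound is the smaller one for $d\ge 4$. For $d\ge 11$ it is also below the bound $2^{d^2N}$ for LC manifolds.

The proof in \cite{BP} first works out, case by case, how a gluing may alter the links of the intermediate complexes. It then combines a Catalan-type recursion with a sum over all ways of dividing the gluings into rounds. We need none of these steps. We grow the links of the $(d-3)$-faces as \emph{polygons}, and whenever two polygons are joined, we record the gluings that have just become possible. They form a ``ladder'' of parallel chords. Each ladder gets a weight, and the count follows from two elementary inequalities: the weights of the recorded ladders have a large product (Lemma~\ref{lem:product}), while at each step few ladders have a large weight (Lemma~\ref{lem:sum}).

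Several ingredients are borrowed. Counting trees first and matchings second is the scheme of \cite{DJ,BZ}. The idea of exploiting the planarity of links belongs to \cite{Mogami,BP}, and the description of a $2$-sphere by a polygon with a non-crossing matching is classical, cf.~\cite[Section~2]{B}. Lemma~\ref{lem:product} is a multiplicative form of the ``pay only for the smaller part'' analysis of list splitting, as in \cite{HMRT}. The guessing argument in Proposition~\ref{prop:count} is the usual one behind Kraft's inequality \cite{Kraft}. No result of these papers is assumed in the proof.

\section{Gluings versus links}

Let $d\ge 3$. Following \cite{BZ,BP}, our complexes are regular CW-complexes whose cells are simplices; in particular, two vertices of the same simplex are never identified. Manifolds may have boundary and need not be PL. A \emph{gluing} identifies two boundary facets, that is, two boundary $(d-1)$-faces $F$ and $F'$, along a simplicial bijection $g\colon F\to F'$. Necessarily $F$ and $F'$ lie in different $d$-simplices. A \emph{tree of $N$ $d$-simplices} is a connected complex made from $N$ disjoint $d$-simplices by $N-1$ gluings, the \emph{tree gluings}. It has $(d-1)N+2$ boundary facets.

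\begin{definition}[$2$-LC \cite{BP}]
A gluing is \emph{$2$-LC} if the two facets already share a $(d-3)$-face. A \emph{$2$-local construction} consists of a tree of $d$-simplices followed by a sequence of $2$-LC gluings. A manifold is \emph{$2$-LC} if it is the result of such a construction.
\end{definition}

Consider a $2$-local construction of a manifold $M$. For each of the $N$ disjoint simplices $\Delta$ and each $(d-3)$-face $\sigma\subset\Delta$, take a separate copy of the triangle $\link(\sigma,\Delta)$. From now on, \emph{triangle} means one of these. Its three sides are the edges $\link(\sigma,F)$, where $F$ is a $(d-1)$-face with $\sigma\subset F\subset\Delta$. Any gluing $g\colon F\to F'$ matches the side $\link(\sigma,F)$ with the side $\link(g(\sigma),F')$, for each of the $\binom d2$ choices of $\sigma\subset F$. We call such sides \emph{partners}; a side has at most one partner. Pasting all partners together assembles the triangles into the links of the $(d-3)$-faces of $M$.

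For each $2$-LC gluing $g\colon F\to F'$, choose $(d-3)$-faces $\sigma\subset F$ and $\sigma'\subset F'$ that were identified before $g$. Then $g(\sigma)=\sigma'$, since distinct faces of $F'$ stay distinct in $M$. Put a \emph{mark} at the midpoint of $\link(\sigma,F)$, and a \emph{partner mark} at the midpoint of $\link(\sigma',F')$. The choice of $\sigma$ and $\sigma'$ means the following.
\begin{itemize}
\item[$(*)$] The triangles carrying the two marks of $g$ are joined by a chain of triangles, in which consecutive ones have sides made partners by gluings that precede $g$.
\end{itemize}
A \emph{polygon} is either a triangle, or a disk obtained from two disjoint polygons by pasting one pair of partner sides. The next lemma is our only use of the hypothesis that $M$ is a manifold.

\begin{lemma}\label{lem:planar}
Let $P$ be a polygon.
\begin{compactenum}[\rm (i)]
\item No two pairs of partner marks on $P$ alternate along $\partial P$.
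\item A gluing with both marks on $P$ is determined by these two marks and by the gluings used to paste $P$ together.
\end{compactenum}
\end{lemma}

\begin{proof}
The triangles of $P$ all belong to the link $L$ of one $(d-3)$-face of $M$. This $L$ is a compact connected surface, and an interior point of the face has a neighborhood $\mathbb R^{d-3}\times\operatorname{cone}(L)$. By local homology, $L$ has the integral homology of $S^2$ or of a point. So $L$ is a sphere or a disk.

(i): An arc in $P$ between partner marks closes up in $L$. Two alternating pairs would thus give two simple closed curves in $L$ that cross exactly once, against the Jordan curve theorem.

(ii): The marks specify $\sigma\subset F$ and $\sigma'\subset F'$. Composing gluings along a path of triangles in $P$ gives a bijection $\sigma\to\sigma'$. The gluing must agree with it, or else two vertices of $\sigma'$ would coincide in $M$. The other two vertices of $F$ are the ends of the marked side. Of the two ways to map them, one is excluded because it creates a M\"obius band in $L$.
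\end{proof}

\section{An exponential bound via ladders}

Fix a tree $T$, an ordering of the sides of its triangles, and a set of $2k$ marks, with $k\ge 1$. We do not fix which marks are partners. Our goal is to show that at most $128^k/16$ manifolds have a $2$-local construction with this tree and these marks.

\subsection{Recording the gluings}

Given such a construction, we start from the separate triangles and paste them into larger and larger polygons. As soon as two partner marks lie on the same polygon, we join them by a \emph{chord} inside it. By Lemma~\ref{lem:planar}(i) the chords can be kept disjoint, so they cut the polygons into \emph{regions}. A mark without a chord is \emph{loose}; initially all marks are loose. A gluing is \emph{known} if it is a tree gluing or if its chord has been drawn. We repeat the following step as long as possible.

\begin{quote}
\textbf{Step.} Take the first side $e$ that some known gluing matches with a side of a \emph{different} polygon. Paste the two polygons $P$ and $Q$ along this one pair of sides, and draw the new chords.
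\end{quote}

The side $e$ carries no mark, because the marks of a known gluing lie on a single polygon. So $e$ borders one region $A$ of $P$ and one region $B$ of $Q$. Let $a_1,\dots,a_p$ be the loose marks on $A$, and $b_1,\dots,b_q$ those on $B$, listed along $\partial P$ and $\partial Q$ from the same end of $e$. The new chords run from $P$ to $Q$, and they cross neither the old chords nor one another. Hence they have the form
\[
a_{i_1}b_{j_1},\ \dots,\ a_{i_t}b_{j_t},\qquad\text{with } t\ge 0,\quad i_1<\dots<i_t,\quad j_1<\dots<j_t .
\]
We call any set of chords of this form a \emph{ladder with $t$ rungs} (Figure~\ref{fig:ladder}).

\begin{figure}[hbt]
\centering
\begin{tikzpicture}
\draw (0,0) ellipse (3.2 and 1.2);
\draw[dashed] (-3.2,0)--(3.2,0);
\foreach \i in {1,...,5}{
  \coordinate (a\i) at ({3.2*cos(180-30*\i)},{1.2*sin(180-30*\i)});
  \fill (a\i) circle (1.7pt) node[above] {$a_{\i}$};}
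\foreach \j in {1,...,4}{
  \coordinate (b\j) at ({3.2*cos(180+36*\j)},{1.2*sin(180+36*\j)});
  \fill (b\j) circle (1.7pt) node[below] {$b_{\j}$};}
\draw[very thick] (a2)--(b1) (a3)--(b4);
\node at (-0.6,0.55) {$A$};
\node at (-0.6,-0.55) {$B$};
\node at (0.5,0.17) {$e$};
\end{tikzpicture}
\caption{A ladder with two rungs. In the notation of Section~\ref{sec:weights}, its gaps are $(1,0)$, $(0,2)$, $(2,0)$, and its weight is $(2+3+3)/(2\cdot3\cdot3)$.}
\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lem:code}
When the procedure stops, all $k$ chords have been drawn. Moreover, the procedure can be replayed step by step from its sequence of ladders, so this sequence determines $M$.
\end{lemma}

\begin{proof}
Suppose that some gluing is unknown at the end, and let $g$ be the first such gluing in the construction. No further step is possible, so any two sides matched by a gluing preceding $g$ belong to the same polygon. By $(*)$, the two marks of $g$ lie on the same polygon. Then their chord has been drawn, a contradiction.

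The current polygons, chords and known gluings determine whether there is a next step, and if so, its side $e$ and its marks $a_i$, $b_j$. The ladder then specifies the new chords, and by Lemma~\ref{lem:planar}(ii) the newly known gluings.
\end{proof}

\subsection{Bounding the ladders}\label{sec:weights}

A ladder $\lambda$ with $t$ rungs cuts $A\cup B$ into $t+1$ regions, numbered $0,\dots,t$ along $e$. Suppose that $p_r$ of the $a_i$ and $q_r$ of the $b_j$ remain loose on the $r$-th region. We call $(p_r,q_r)$ the $r$-th \emph{gap} and set $\ell_r=1+p_r+q_r$. The \emph{weight} of $\lambda$ is
\begin{equation}\label{eq:weight}
w(\lambda)\;=\;\frac{\ell_0+\dots+\ell_t}{\ell_0\cdots\ell_t}\;=\;\sum_{j=0}^{t}\ \prod_{r\ne j}\frac1{\ell_r}.
\end{equation}
In particular, the empty ladder has weight $1$.

\begin{lemma}\label{lem:product}
The product of the weights of the ladders drawn in the procedure is at least $2$.
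\end{lemma}

\begin{proof}
Look at the polygons left at the \emph{end} of the procedure. At any given time, the chords drawn so far cut these final polygons into pieces, which we call \emph{rooms}. Each chord yet to be drawn lies in one room. Let the \emph{size} of a room be $1$ plus the number of such chords in it, and let $S$ be the product of the sizes of all rooms. At the start $S\ge 2$, because $k\ge1$. At the end $S=1$.

A step with ladder $\lambda$ cuts the room containing $A\cup B$ into $t+1$ rooms, of sizes $s_0,\dots,s_t$, say. The old room had size $1+t+\sum_r(s_r-1)=\sum_r s_r$. After the step, no two loose marks on the same polygon are partners. So the $p_r+q_r$ loose marks of the $r$-th gap belong to distinct future chords, all in the $r$-th room. Hence $s_r\ge\ell_r$, and
\[
\frac{S_{\mathrm{before}}}{S_{\mathrm{after}}}\;=\;\frac{s_0+\dots+s_t}{s_0\cdots s_t}\;=\;\sum_{j=0}^{t}\ \prod_{r\ne j}\frac1{s_r}\;\le\;w(\lambda).
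\]
Multiplying over all steps proves the claim.
\end{proof}

\begin{lemma}\label{lem:sum}
For any $p$, $q$ and $t$, the ladders with $t$ rungs between $a_1,\dots,a_p$ and $b_1,\dots,b_q$ satisfy $\sum_\lambda w(\lambda)^3\le 16^t$.
\end{lemma}

\begin{proof}
By \eqref{eq:weight} and the convexity of the cube, $w(\lambda)^3\le(t+1)^2\sum_{j}\prod_{r\ne j}\ell_r^{-3}$. The gaps add up to $(p-t,q-t)$, so any $t$ of them determine the ladder. Thus for each $j$,
\[
\sum_\lambda\ \prod_{r\ne j}\ell_r^{-3}\;\le\;\Big(\sum_{u,v\ge0}\frac1{(1+u+v)^3}\Big)^{t}\;=\;\Big(\sum_{\ell\ge1}\frac1{\ell^2}\Big)^{t}\;\le\;2^t .
\]
The total is at most $(t+1)^3\,2^t\le16^t$.
\end{proof}

\begin{proposition}\label{prop:count}
At most $128^k/16$ manifolds have a $2$-local construction with a given tree and a given set of $2k\ge 2$ marks.
\end{proposition}

\begin{proof}
Replay the procedure as in Lemma~\ref{lem:code}, but guess the ladders at random. If $p=0$ or $q=0$, take the empty ladder, which is the only one. Otherwise, for all $t\ge 0$, pick each ladder $\lambda$ with $t$ rungs with probability
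\[
\frac{w(\lambda)^3}{2\cdot 32^{t}} .
\]
By Lemma~\ref{lem:sum}, these numbers add up to at most $\frac12\sum_{t\ge0}2^{-t}=1$. With the remaining probability we give up, as we also do if the guesses so far fit no construction.

Now take one of the manifolds to be counted, and a construction of it as in the statement. Its ladders have $k$ rungs in total. At most $2k-1$ of its steps require a guess, since each such step lowers the number of polygons that carry marks. By Lemma~\ref{lem:product}, we guess all of its ladders correctly with probability at least
\[
\frac{2^3}{2^{2k-1}\cdot 32^{k}}\;=\;\frac{16}{128^{k}} .
\]
By Lemma~\ref{lem:code}, these events are disjoint for distinct manifolds.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{theorem}\label{thm:main}
Let $d\ge 3$ and $N\ge 1$. Up to combinatorial isomorphism, there are fewer than $2^{\frac{d^3}{2}N}$, and also fewer than $(12d^2)^{dN}$, $2$-LC $d$-manifolds with $N$ facets.
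\end{theorem}

\begin{proof}
For $N=1$ there is only the simplex, so let $N\ge2$. There are at most $2^{d(N-2)}$ trees of $N$ $d$-simplices. Indeed, a tree can be grown breadth-first from a leaf $\Delta_1$ and its neighbor $\Delta_2$, by choosing for $i=2,\dots,N-1$ which of the $d$ free facets of $\Delta_i$ receive a new simplex.

Fix a tree. Each of its $n=(d-1)N+2$ boundary facets contributes at most one mark, in one of $\binom d2$ positions. So there are at most $\binom n{2k}\binom d2^{2k}$ sets of $2k$ marks. Put $x=\sqrt{128}\,\binom d2$. By Proposition~\ref{prop:count}, the number of $2$-LC manifolds built from this tree, itself included, is at most
\[
1+\frac1{16}\sum_{k\ge1}\binom n{2k}x^{2k}\;\le\;\frac{(1+x)^n}{16},
\]
where we used $nx\ge16$. Altogether, the number of $2$-LC $d$-manifolds with $N$ facets is at most
\begin{equation}\label{eq:total}
\tfrac1{16}\cdot 2^{d(N-2)}\,(1+x)^{n}.
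\end{equation}
Since $1+x<6d^2$ and $n\le dN$, this is less than $(12d^2)^{dN}$. For $d\ge4$ we have $12d^2<2^{d^2/2}$, and we are done. For $d=3$ we have $1+x<35$, so \eqref{eq:total} is less than
\[
\tfrac1{16}\cdot 8^{N-2}\cdot 35^{2N+2}\;=\;\tfrac{1225}{1024}\cdot 9800^N\;<\;11000^N\;<\;2^{\frac{27}2N}. \qedhere
\]
\end{proof}

\begin{remark}
Lemma~\ref{lem:planar} only requires that each surface $L$ assembled from the triangles embeds in $S^2$. Hence Theorem~\ref{thm:main} holds for all $2$-LC pseudomanifolds with this property. These include the \emph{$2$-LC quasimanifolds} of \cite{BP}: their gluings keep the links orientable and never join two boundary components of one link, so they create neither cross-caps nor handles. Some restriction is necessary, as the cones over surfaces of arbitrary genus show \cite{BP}.
\end{remark}

\begin{remark}
The weights also bypass a delicate point in the count by rounds. In Section~3 of the arXiv version of \cite{BP}, the Catalan estimate $4^m$ is proved with $m$ the number of \emph{all} boundary facets around a $(d-3)$-face. It is then applied with $m$ the number of those \emph{glued in the current round}. This seems to require a further argument, since one must also specify which facets these are, and a facet may wait for many rounds. In our proof the waiting facets appear as loose marks, and Lemma~\ref{lem:product} bounds the total cost of skipping over them.
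\end{remark}

\end{document}
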